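\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Tensor products and admissible quotients]{Tensor products and admissible quotients of Kac-Moody algebras: a conjecture of Belkale and Kumar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An admissible quotient of the Dynkin diagram of a symmetrizable Kac-Moody algebra $\g$ defines a Kac-Moody subalgebra $\m$. We show that, whenever $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$, the same holds for the irreducible $\m$-modules with the restricted highest weights. This proves a conjecture of P. Belkale and S. Kumar on the fixed subgroups of diagram automorphisms. We deduce that every affine algebra, twisted or not, has a saturation factor. We also prove that $Sp(2n)$ has the saturation property for all weights whose values on the simple coroots are at least $3$.
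\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.} 17B67, 17B10, 22E46.

\medskip\noindent
\textit{Key words and phrases.} Kac-Moody algebra, admissible quotient, tensor product, saturation.

\bigskip\noindent
\textbf{Introduction.}
Let $G$ be a simply connected semi-simple complex group and $K$ the fixed subgroup of a diagram automorphism. P. Belkale and S. Kumar \cite{bk} conjectured that, if a tensor product of irreducible $G$-modules has a nonzero invariant, then so has the tensor product of the irreducible $K$-modules with the restricted highest weights; see also \cite{ku}. They proved this for $Sp(2n)\subset SL(2n)$ and $SO(2n+1)\subset SL(2n+1)$, by a transversality theorem for Schubert varieties. For the pairs of types $(D_{n+1},B_n)$, $(D_4,G_2)$ and $(E_6,F_4)$, the theses of E. Braley \cite{br} and B. Lee \cite{lee} compare the eigencones, which gives the statement up to a multiple of the weights. To our knowledge the conjecture itself has remained open. J. Hong and L. Shen \cite{hs} studied a related correspondence, in which the fixed points are taken in the Langlands dual group.

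We approach this question through the maximal gradations of H. Ben Messaoud and G. Rousseau \cite[\S4]{bmr}. Their idea is to replace the automorphism by a quotient map $p:I\to\bar I$ of the index set of the Dynkin diagram. When $p$ is admissible, the sums of the Chevalley generators over the fibers generate a Kac-Moody subalgebra $\g^p$. A monomial in the new generators is then a \emph{sum} of monomials in the old ones. So a linear form which is nonnegative on monomials cannot be lost by restriction, and we observe that tensor product multiplicities are carried by such forms. We allow fibers of finite type (weakly admissible quotients, Definition \ref{wa}), in order to include the type $A_{2n}$. A bar denotes restriction to $\g^p$.

\medskip\noindent
\textbf{Theorem 1.} (cf. \ref{main}, \ref{bkconj}) \textit{Let $\g$ be a symmetrizable Kac-Moody algebra and $p$ a weakly admissible quotient. Let $\lambda^1,\dots,\lambda^r,\nu$ be dominant integral weights. If $V(\nu)$ occurs in $V(\lambda^1)\otimes\dots\otimes V(\lambda^r)$, then the $\g^p$-module $V(\bar\nu)$ occurs in $V(\bar\lambda^1)\otimes\dots\otimes V(\bar\lambda^r)$. In particular the conjecture of Belkale and Kumar is true.}

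\medskip
Let $\T(\g)$ be the set of triples $(\lambda,\mu,\nu)$ such that $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$. Saturation factors for $\T(\g)$ (Definition \ref{sat}) were obtained by M. Brown and S. Kumar \cite{brk} for the affine algebras with two simple roots, and by N. Ressayre \cite{re} for all untwisted affine algebras. In Section \ref{s4} we prove a partial converse of Theorem 1, which transfers such results:

\medskip\noindent
\textbf{Theorem 2.} (cf. \ref{lift}, \ref{factor}, \ref{aff}) \textit{Suppose that the Cartan matrix of $\g$ is symmetric and that $p$ is admissible. Let $N$ be the least common multiple of the cardinalities of the fibers.\\
1) We have $N\,\T(\g^p)\subset\res\T(\g)\subset\T(\g^p)$.\\
2) If $d$ is a saturation factor for $\g$, then $Nd$ is one for $\g^p$.\\
3) Every affine Kac-Moody algebra has a saturation factor.}

\medskip
By A. Knutson and T. Tao \cite{kt}, $1$ is a saturation factor for $SL(n)$. For $Sp(2n)$ the factor $2$ of \cite{bk} (see also \cite{sam}) cannot be lowered. M. Kapovich and J. Millson \cite{km} computed the semigroup for $Sp(4)$ and $G_2$. They proved that saturation holds in a translate of the cone generated by $\T(\g)$, and conjectured that it can only fail when some weight is singular. J. Min \cite{min} proved saturation for the Newell-Littlewood numbers, that is, in the stable range, where the two factors have singular highest weights. In Section \ref{s5} we show that the factor $2$ is needed only within a bounded distance of the walls of the Weyl chamber. The bound is independent of the rank, and the triple may be on or near any other face of the cone.

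\medskip\noindent
\textbf{Theorem 3.} (cf. \ref{sp}) \textit{Let $\lambda,\mu,\nu$ be dominant weights of $Sp(2n)$ whose values on all simple coroots are at least $3$, and whose sum lies in the root lattice. If $V(M\lambda)\otimes V(M\mu)\otimes V(M\nu)$ has a nonzero invariant for some $M\geq1$, then so has $V(\lambda)\otimes V(\mu)\otimes V(\nu)$.}

\medskip
The conjecture of Kapovich and Millson predicts this with $1$ in place of $3$, and we do not reach that bound. Section \ref{s6} contains some examples, which also show the limits of these statements.

\section{Preliminaries}\label{s1}

We fix the notations and state the known results to be used. Our general reference is \cite{kac}.

\subsection{Kac-Moody algebras}
Let $A=(a_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, possibly decomposable. Let $(\h,\{\alpha_i\},\{\alpha_i^\vee\})$ be a realization, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{i,j}$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the Kac-Moody algebra, $e_i,f_i$ its Chevalley generators and $Q$ its root lattice. By the Gabber-Kac theorem \cite[9.11]{kac}, $\g$ is defined by the Chevalley-Serre relations. There is a nondegenerate symmetric form on $\h$ with
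\[(\alpha_i^\vee,h)=d_i\langle\alpha_i,h\rangle,\qquad d_i>0.\]
When $A$ is symmetric we take $d_i=1$.

\subsection{Tensor products}
For a dominant integral weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$. Put $U=U(\n^-)$. The annihilator of $v_\lambda$ in $U$ is
\[\mathcal J_\lambda=\sum_{i\in I}Uf_i^{\langle\lambda,\alpha_i^\vee\rangle+1},\]
and any tensor product of such modules is a direct sum of modules $V(\nu)$ \cite[10.4, 10.7]{kac}. Let $S$ be the antipode of $U$ and put
\[\mathcal J(\lambda,\mu)=S(\mathcal J_\lambda)+\mathcal J_\mu=\sum_i f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}U+\sum_iUf_i^{\langle\mu,\alpha_i^\vee\rangle+1}.\]
The next lemma is classical.

\begin{lem}\label{mult}
The multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ is the dimension of the component of degree $\nu-\lambda-\mu$ of $U/\mathcal J(\lambda,\mu)$.
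\end{lem}
\begin{proof}
Put $L=V(\lambda)\otimes V(\mu)$. By complete reducibility, the multiplicity is $\dim(L/\n^-L)_\nu$. View $V(\lambda)$ as a right $U$-module through $S$. Then
\[L/\n^-L=V(\lambda)\otimes_UV(\mu)=U/(S(\mathcal J_\lambda)+\mathcal J_\mu).\]
The class of $u\in U$ corresponds to that of $v_\lambda\otimes uv_\mu$, which gives the degree.
\end{proof}

\begin{defn}\label{sat}
An integer $d\geq1$ is a \emph{saturation factor} for $\g$ if the following holds for all triples $x=(\lambda,\mu,\nu)$ of dominant integral weights with $\lambda+\mu-\nu\in Q$: if $Mx\in\T(\g)$ for some $M\geq1$, then $dx\in\T(\g)$.
\end{defn}

\subsection{A positive basis}
Let $U^*$ be the graded dual of $U$.

\begin{prop}[Lusztig; Khovanov and Lauda]\label{basis}
There is a homogeneous basis $\mathbb B$ of $U^*$ such that:\\
1) $b(f_{i_1}\cdots f_{i_m})\geq0$ for all $b\in\mathbb B$ and all $i_1,\dots,i_m\in I$.\\
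2) For $i\in I$ and $k\geq0$, the orthogonals of $f_i^kU$ and of $Uf_i^k$ in $U^*$ are both spanned by subsets of $\mathbb B$.
\end{prop}

When $A$ is symmetric, one takes the dual of the canonical basis, specialized at $1$ \cite[14.3.2, 14.4.13]{lu}.

In general one takes the characters of the simple modules $L$ of the quiver Hecke algebras, namely $b_L(f_{i_1}\cdots f_{i_m})=\dim e(i_1,\dots,i_m)L$. They form a basis of $U^*$ by the categorification theorem \cite{kl1,kl2}, and 1) is clear. Let $\varepsilon_i(L)$ be the largest $k$ with $b_L(Uf_i^k)\neq0$. For $k=\varepsilon_i(L)$ one has $b_L(uf_i^k)=k!\,b_{L'}(u)$, where $L'$ is simple and the pair $(L',k)$ determines $L$ (\cite[\S3.2]{kl1}, \cite[\S2]{lv}). Hence a linear combination of the $b_L$ vanishes on $Uf_i^k$ only if each of its terms does. The same holds on the left, whence 2).

\subsection{Paths}\label{paths} (See \cite{li1,li2}.)
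Let $\pi:[0,1]\to\h^*$ be a piecewise linear path from $0$, real on the coroots. Put
\[M_i(t)=\min_{u\geq t}\langle\pi(u),\alpha_i^\vee\rangle-\min_{u\geq0}\langle\pi(u),\alpha_i^\vee\rangle.\]
The root operator $\phi_i$ is defined on $\pi$ if $M_i(1)\geq1$, and it subtracts $\min(1,M_i(t))\alpha_i$ from $\pi(t)$. This replaces $M_i$ by $\max(M_i-1,0)$. So $\phi_i^m\pi$ is defined exactly when $M_i(1)\geq m$, and then
\begin{equation}\label{iter}
(\phi_i^m\pi)(t)=\pi(t)-\min(m,M_i(t))\,\alpha_i.
\end{equation}
Let $B(\mu)$ be the set of paths obtained from $t\mapsto t\mu$ by the operators $\phi_i$. By Littelmann's rule, $(\lambda,\mu,\nu)\in\T(\g)$ if and only if there is $\pi\in B(\mu)$ with $\lambda+\pi(1)=\nu$ and $\lambda+\pi(t)$ dominant for all $t$.

\section{Subalgebras associated to weakly admissible quotients}\label{s2}

Let $p:I\to\bar I$ be a surjection, with fibers $\Gamma_s$ ($s\in\bar I$). If $\Gamma_s$ is of finite type, let $h_s=\sum_{i\in\Gamma_s}c_i\alpha_i^\vee$ be the sum of its positive coroots. The $c_i$ are positive integers, and $\langle\alpha_i,h_s\rangle=2$ for $i\in\Gamma_s$.

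\begin{defn}\label{wa}
The quotient $p$ is \emph{weakly admissible} if:\\
(W1) every fiber is of finite type;\\
(W2) for $s,t\in\bar I$, the integer $\bar a_{s,t}=\langle\alpha_j,h_s\rangle$ is the same for all $j\in\Gamma_t$.\\
It is \emph{admissible} if moreover no two vertices of a fiber are linked.
\end{defn}

In the admissible case $c_i=1$, and these are the conditions (MG1) and (MG2) of \cite{bmr}. The following proposition is then contained in \cite[\S4]{bmr}, and we adapt the construction given there. Put
\[X_s=\sum_{i\in\Gamma_s}c_ie_i,\qquad Y_s=\sum_{i\in\Gamma_s}f_i,\]
\[\h^\Gamma=\{h\in\h\mid\alpha_i(h)=\alpha_j(h)\text{ if }p(i)=p(j)\}.\]
Let $\gamma_s$ be the common restriction to $\h^\Gamma$ of the $\alpha_i$, $i\in\Gamma_s$.

\begin{prop}\label{sub}
Let $p$ be weakly admissible.\\
1) $\bar A=(\bar a_{s,t})$ is a symmetrizable generalized Cartan matrix.\\
2) There is a subspace $\fa\subset\h^\Gamma$ such that $(\fa,\{\gamma_s\},\{h_s\})$ is a realization of $\bar A$.\\
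3) The subalgebra $\g^p$ generated by $\fa$ and the $X_s,Y_s$ is the Kac-Moody algebra of this realization.\\
4) If $\lambda$ is dominant integral, so is $\bar\lambda=\res\lambda:=\lambda|_\fa$, and $Y_s^{\langle\bar\lambda,h_s\rangle+1}\in\mathcal J_\lambda$.
\end{prop}
\begin{proof}$\,$\\
1) We have $\bar a_{s,s}=2$. For $s\neq t$, the integer $\bar a_{s,t}$ is nonpositive, and it vanishes exactly when $\Gamma_s$ and $\Gamma_t$ are not linked. By (W2), $h_s\in\h^\Gamma$. For $h\in\h^\Gamma$ we have
\begin{equation}\label{form}
(h_s,h)=D_s\langle\gamma_s,h\rangle,\qquad D_s=\sum_{i\in\Gamma_s}c_id_i>0.
\end{equation}
So $D_s\bar a_{t,s}=(h_s,h_t)$ is symmetric in $s$ and $t$.

\noindent
2) The $\alpha_i$ are linearly independent, so the map $(\gamma_s)_s:\h^\Gamma\to\C^{\bar I}$ is onto. The $h_s$ are linearly independent, and their span $\fa'$ has an image of dimension $\operatorname{rank}\bar A$. Choose $\fa''\subset\h^\Gamma$ mapping isomorphically onto a supplement of this image, and put $\fa=\fa'\oplus\fa''$.

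\noindent
3) Clearly $[X_s,Y_t]=\delta_{s,t}h_s$, and $X_s$, $Y_s$ have weights $\gamma_s$, $-\gamma_s$. By (W1), an integrable $\g$-module is a sum of finite dimensional modules for the semi-simple algebra generated by the $e_i,f_i$ ($i\in\Gamma_s$). Hence it is such a sum for the $\mathfrak{sl}_2$-triple $(X_s,h_s,Y_s)$. In $\g$, the vector $Y_t$ ($t\neq s$) is primitive of weight $-\bar a_{s,t}$ for this triple, so $(\operatorname{ad}Y_s)^{1-\bar a_{s,t}}Y_t=0$. The same argument applies to the $X_t$. We obtain a surjection $\g(\bar A)\to\g^p$. Its kernel meets the Cartan subalgebra trivially, so it is zero.

\noindent
4) The vector $v_\lambda$ is primitive of weight $\langle\bar\lambda,h_s\rangle$ for the same triple.
\end{proof}

\begin{rem}\label{auto}
Suppose $\g$ semi-simple, and let $\sigma$ be a diagram automorphism. The map $p:I\to I/\langle\sigma\rangle$ satisfies (W1). It satisfies (W2) because $\sigma$ fixes each $h_s$. Here $\fa=\h^\sigma$, and $\g^p$ is the fixed algebra $\g^\sigma$, which is generated by the orbit sums of the Chevalley generators (cf. \cite[7.9, 8.3]{kac}).
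\end{rem}

\section{Restriction of tensor product components}\label{s3}

Let $p$ be weakly admissible. Let $\bar U\subset U$ be the enveloping algebra of the negative part of $\g^p$; it is generated by the $Y_s$. We write $\bar{\mathcal J}(\bar\lambda,\bar\mu)$ for the subspace of $\bar U$ analogous to $\mathcal J(\lambda,\mu)$.

\begin{lem}\label{pos}
Let $b\in\mathbb B$ be supported in degree $-\beta$. Then $b|_{\bar U}$ is nonzero, and it is supported in degree $-\bar\beta$.
\end{lem}
\begin{proof}
We have
\[b(Y_{s_1}\cdots Y_{s_m})=\sum_{i_1\in\Gamma_{s_1},\dots,\,i_m\in\Gamma_{s_m}}b(f_{i_1}\cdots f_{i_m}).\]
A term can be nonzero only if $\sum\alpha_{i_k}=\beta$, which forces $\sum\gamma_{s_k}=\bar\beta$. All the terms are nonnegative by Proposition \ref{basis}. As $b\neq0$, some monomial satisfies $b(f_{i_1}\cdots f_{i_m})>0$, and the sum is positive for $s_k=p(i_k)$.
\end{proof}

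\begin{thm}\label{main}
If $V(\nu)$ occurs in $V(\lambda^1)\otimes\dots\otimes V(\lambda^r)$, then the $\g^p$-module $V(\bar\nu)$ occurs in $V(\bar\lambda^1)\otimes\dots\otimes V(\bar\lambda^r)$.
\end{thm}
\begin{proof}
The case $r=1$ is trivial. Suppose $r=2$, with weights $\lambda,\mu$, and put $\beta=\lambda+\mu-\nu$. By Proposition \ref{basis}, the orthogonal of $\mathcal J(\lambda,\mu)$ is an intersection of subspaces spanned by subsets of $\mathbb B$. So it is spanned by a subset of $\mathbb B$. By Lemma \ref{mult}, it contains some $b\in\mathbb B$ supported in degree $-\beta$.

By Proposition \ref{sub}, assertion 4), and since $S(Y_s)=-Y_s$, we have
\[\bar U\,Y_s^{\langle\bar\mu,h_s\rangle+1}\subset\mathcal J_\mu,\qquad Y_s^{\langle\bar\lambda,h_s\rangle+1}\,\bar U\subset S(\mathcal J_\lambda).\]
Hence $b$ vanishes on $\bar{\mathcal J}(\bar\lambda,\bar\mu)$. By Lemma \ref{pos}, it induces a nonzero linear form on the component of degree $-\bar\beta$ of $\bar U/\bar{\mathcal J}(\bar\lambda,\bar\mu)$. Lemma \ref{mult}, applied to $\g^p$, gives the result.

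For $r>2$, complete reducibility provides a weight $\kappa$ such that $V(\kappa)$ occurs in $V(\lambda^1)\otimes\dots\otimes V(\lambda^{r-1})$ and $V(\nu)$ occurs in $V(\kappa)\otimes V(\lambda^r)$. We conclude by induction.
\end{proof}

\begin{cor}\label{bkconj}
Let $G$ be a connected, simply connected, semi-simple complex group, $\sigma$ a diagram automorphism and $K=G^\sigma$. Then
\[\big(V(\lambda^1)\otimes\dots\otimes V(\lambda^r)\big)^G\neq0\quad\Longrightarrow\quad\big(V(\bar\lambda^1)\otimes\dots\otimes V(\bar\lambda^r)\big)^K\neq0.\]
\end{cor}
\textbf{N.B.} This is the conjecture of \cite{bk}, and it completes Theorem 1.
\begin{proof}
The group $K$ is connected \cite[8.1]{st}, with Lie algebra $\g^\sigma$. Apply Remark \ref{auto} and Theorem \ref{main} with $\nu=0$.
\end{proof}

\section{Lifting and saturation factors}\label{s4}

In this section $A$ is symmetric and $p$ is admissible. Put $n_s=|\Gamma_s|$, and let $N$ be the least common multiple of the $n_s$. In (\ref{form}) we now have $D_s=n_s$.

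\begin{lem}\label{section}
There is a linear map $j:\fa^*\to\h^*$ such that $\res\circ j$ is the identity and
\[j(\gamma_s)=\frac1{n_s}\sum_{i\in\Gamma_s}\alpha_i,\qquad\langle j(\xi),\alpha_i^\vee\rangle=\frac{\langle\xi,h_s\rangle}{n_s}\quad(\xi\in\fa^*,\ i\in\Gamma_s).\]
\end{lem}
\begin{proof}
Let $h\in\fa$ be orthogonal to $\fa$. By (\ref{form}) it is killed by all the $\gamma_s$, so it lies in the span of the coroots: $h=\sum t_sh_s$. Then $\sum t_sn_s\gamma_s$ vanishes on $\fa$, and $h=0$. Thus the form is nondegenerate on $\fa$.

Write $\xi=(h,\cdot)|_\fa$ with $h\in\fa$, and put $j(\xi)=(h,\cdot)\in\h^*$. For $\xi=\gamma_s$ we have $h=h_s/n_s$, which gives the first formula. The second follows from $(h,\alpha_i^\vee)=\langle\gamma_s,h\rangle=(h,h_s)/n_s$.
\end{proof}

So $Nj$ preserves dominant integral weights and maps the root lattice of $\g^p$ into $Q$. The next statement is a form of the similarity of crystals of M. Kashiwara \cite{ka}; we give the proof, as no automorphism is available here.

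\begin{prop}\label{lift}
If $x\in\T(\g^p)$, then $Nj(x)\in\T(\g)$. Hence
\[N\,\T(\g^p)\subset\res\T(\g)\subset\T(\g^p).\]
\end{prop}
\begin{proof}
Let $\pi$ be a path in $\fa^*$ on which $\phi_s$ is defined, and let $M_s$ be its function as in \ref{paths}. Put $m_s=N/n_s$. For $i\in\Gamma_s$, the function $M_i$ of the path $Nj\pi$ is $m_sM_s$. By (\ref{iter}), the operator $\phi_i^{m_s}$ is defined on $Nj\pi$ and subtracts $m_s\min(1,M_s)\alpha_i$. It does not change $M_{i'}$ for the other $i'\in\Gamma_s$, as $a_{i',i}=0$. Therefore
\[\Big(\prod_{i\in\Gamma_s}\phi_i^{m_s}\Big)(Nj\pi)=Nj\big(\pi-\min(1,M_s)\gamma_s\big)=Nj(\phi_s\pi).\]
It follows that $Nj$ maps $B(\xi)$ into $B(Nj\xi)$ for every dominant integral $\xi$. As $j$ preserves dominance, Littelmann's rule gives the first assertion. The inclusions follow from $\res\circ j=\mathrm{id}$ and Theorem \ref{main}.
\end{proof}

\begin{cor}\label{factor}
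If $d$ is a saturation factor for $\g$, then $Nd$ is one for $\g^p$.
\end{cor}
\begin{proof}
Let $x$ be a triple for $\g^p$ as in Definition \ref{sat}, with $Mx\in\T(\g^p)$. The triple $y=Nj(x)$ is dominant integral and satisfies the root lattice condition. By Proposition \ref{lift}, $My\in\T(\g)$. Hence $dy\in\T(\g)$, and $Ndx=\res(dy)\in\T(\g^p)$ by Theorem \ref{main}.
\end{proof}

\begin{cor}\label{aff}
Every affine Kac-Moody algebra has a saturation factor.
\end{cor}
\textbf{N.B.} With \ref{lift} and \ref{factor}, this gives Theorem 2.
\begin{proof}
Let $\bar A$ be affine. We first write it as an admissible quotient of a symmetric matrix, as in \cite[14.1.2]{lu}. Choose positive integers $n_s$ such that $\bar a_{s,t}/n_s$ is symmetric. Put $\Gamma_s=\Z/n_s\Z$, with no link inside $\Gamma_s$. For $s\neq t$, $i\in\Gamma_s$, $i'\in\Gamma_t$ and $g=\gcd(n_s,n_t)$, put
\[a_{i,i'}=g\,\bar a_{s,t}/n_s\ \text{ if }i\equiv i'\pmod g,\qquad a_{i,i'}=0\ \text{ otherwise}.\]
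These numbers are integers, because $n_s$ divides $n_t\bar a_{s,t}$. The matrix $A$ is symmetric, and $\sum_{i\in\Gamma_s}a_{i,i'}=\bar a_{s,t}$.

There are $u_s>0$ with $\sum_su_s\bar a_{s,t}=0$ for all $t$. Then $\sum_iu_{p(i)}a_{i,i'}=0$ for all $i'$, so every connected component of $A$ is affine \cite[4.3]{kac}. Since $\bar A$ is indecomposable, a component maps onto $\bar I$, and this quotient is still admissible. A symmetric affine matrix is untwisted, so the corresponding algebra has a saturation factor by \cite{re}. Apply Corollary \ref{factor}.
\end{proof}

\section{The symplectic group}\label{s5}

We now consider the admissible quotient $A_{2n-1}\to C_n$. Proposition \ref{lift} lifts twice a given triple, and our aim is to lift the triple itself. We round the symmetric half-integral lift by moving to a vertex of a polytope.

The use of general isotropic flags comes from \cite{bk}. The analysis of the vertex follows the uncrossing method and the description of fractional matchings in combinatorial optimization \cite{sch}. Arguments with extreme points were used for saturation in \cite{kt}, and a parity obstruction of the same nature is removed, by another method, in \cite{min}.

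\subsection{Flags}
Let $E$ be a symplectic space of dimension $2n$, and put $i'=2n+1-i$. A dominant weight of $Sp(E)$ is a sequence of integers $\lambda_1\geq\dots\geq\lambda_n\geq0$. Its values on the simple coroots are the $\lambda_i-\lambda_{i+1}$ and $\lambda_n$. It lies in the root lattice if and only if $\sum\lambda_i$ is even. A weight $(z_1,\dots,z_{2n})$ of $GL(E)$ restricts to $(z_i-z_{i'})_{i\leq n}$.

For a complete flag $F$ and a subspace $V$, let $I_F(V)$ be the set of $i$ such that $V\cap F_i\neq V\cap F_{i-1}$. For $z\in\R^{2n}$ put
\[\theta_{F,z}(V)=\sum_{i\in I_F(V)}z_i=\sum_{i<2n}(z_i-z_{i+1})\dim(V\cap F_i)+z_{2n}\dim V.\]
We use the following standard facts.

\medskip\noindent
(F1) If $V\subset V'$, then $I_F(V)\subset I_F(V')$. The flag induced on $V'/V$ is naturally indexed by $I_F(V')\setminus I_F(V)$. An intermediate subspace $V''$ has position $I_F(V'')\setminus I_F(V)$ for this flag.

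\noindent
(F2) If $z$ is nonincreasing, then $\theta_{F,z}(V)+\theta_{F,z}(V')\leq\theta_{F,z}(V\cap V')+\theta_{F,z}(V+V')$. If $z$ is strictly decreasing and equality holds, then the characteristic functions $\chi$ of the positions satisfy $\chi_V+\chi_{V'}=\chi_{V\cap V'}+\chi_{V+V'}$.

\noindent
(F3) Let $F$ be isotropic, i.e. $F_i^\perp=F_{2n-i}$. Then $i\in I_F(V^\perp)$ if and only if $i'\notin I_F(V)$. So $\theta_{F,z}(V^\perp)=\theta_{F,z}(V)$ when $z_{i'}=-z_i$ for all $i$.

\noindent
(F4) Let $z^1,z^2,z^3\in\Z^{2n}$ be nonincreasing, with total sum $0$. Suppose that there are flags $F^1,F^2,F^3$ with $\sum_k\theta_{F^k,z^k}(V)\leq0$ for all $V$. Then $V(z^1)\otimes V(z^2)\otimes V(z^3)$ has a nonzero $GL(E)$-invariant. Indeed the flags are semistable by the Hilbert-Mumford criterion \cite{git}, which gives an invariant for a multiple of the weights, and one applies \cite{kt}.

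\subsection{The symmetric lift}
From now on $\lambda^1,\lambda^2,\lambda^3$ are dominant weights of $Sp(E)$ with values at least $3$ on the simple coroots. We assume that $\bigotimes_kV(M\lambda^k)$ has a nonzero invariant for some $M\geq1$. Define $z^k\in\R^{2n}$ by
\[z^k_i=\lambda^k_i/2,\qquad z^k_{i'}=-\lambda^k_i/2\qquad(i\leq n).\]
Consecutive entries of $z^k$ differ by at least $3/2$.

Fix a general triple of isotropic flags $F^1,F^2,F^3$. It is semistable under $Sp(E)$ for the given weights. We may also assume that Kleiman's theorem \cite{klei} applies to the finitely many intersections used below. Put $I_k=I_{F^k}$ and $\theta_0=\sum_k\theta_{F^k,z^k}$.

\begin{lem}\label{iso}
If $R$ is isotropic, then $\theta_0(R)\leq0$.
\end{lem}
\begin{proof}
Take a one-parameter subgroup of $Sp(E)$ with weights $1,0,-1$, whose filtration is $R\subset R^\perp\subset E$. By (F3), its lowest weight on the highest weight vector attached to $F^k$ is
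\[\sum_{i\leq n,\ i\in I_k(R)}\lambda_i^k-\sum_{i\leq n,\ i'\in I_k(R)}\lambda_i^k=2\,\theta_{F^k,z^k}(R).\]
The sum of these three numbers is nonpositive by semistability.
\end{proof}

The main point is that a subspace which is neither isotropic nor coisotropic satisfies a much stronger inequality.

\begin{prop}\label{slack}
Let $V\subset E$ and $R=V\cap V^\perp$. Write $\dim V/R=2a$ and $\dim V^\perp/R=2d$. Then $\theta_0(V)\leq-3ad$.
\end{prop}
\begin{proof}
Put $\bar E=R^\perp/R$ and $\bar V=V/R$. Then $\bar E$ is symplectic of dimension $2m$, with $m=a+d$, and $\bar V$ is nondegenerate. Let $\bar F^k$ be the isotropic flag induced on $\bar E$. Let $\bar z^k$ be the sequence of the $z^k_i$, $i\in I_k(R^\perp)\setminus I_k(R)$, renumbered from $1$ to $2m$. By (F1),
\begin{equation}\label{add}
\theta_0(V)=\theta_0(R)+\sum_k\theta_{\bar F^k,\bar z^k}(\bar V).
\end{equation}

\textbf{1)} Let $\mathcal X$ be the Grassmannian of isotropic subspaces of dimension $\dim R$. Let $b_k$ be the codimension in $\mathcal X$ of the Schubert cell of $R$ for $F^k$. By Kleiman's theorem, the intersection of these three cells has pure dimension $e=\dim\mathcal X-\sum b_k$. The Schubert cell of $\bar V$ for $\bar F^k$, in the ordinary Grassmannian of $\bar E$, has codimension $2ad+\sigma_k$, where
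\[\sigma_k=\sum_{i\in I_{\bar F^k}(\bar V)}\big(m+\tfrac12-i\big).\]

The $Sp(E)$-orbit of $V$ fibers over $\mathcal X$, and its fibers are open in Grassmannians of dimension $4ad$. In this orbit, consider the subspaces which have the same position as $V$ for $F^k$, and whose radical has the same position as $R$. They form a subvariety of codimension $b_k+2ad+\sigma_k$. These three subvarieties meet at $V$. So Kleiman's theorem gives $\sum_k(b_k+2ad+\sigma_k)\leq\dim\mathcal X+4ad$, that is
\begin{equation}\label{count}
\sum_k\sigma_k\leq e-2ad.
\end{equation}

\textbf{2)} We claim that $\theta_0(R)\leq-\frac32e$. Let $Y_0$ be the closure of a component of the intersection of the three cells in $\mathcal X$. It has dimension $e$, and $\theta_0$ has the value $\theta_0(R)$ at its general point.

Suppose that $Y_t\subset\mathcal X$ is closed, irreducible and of positive dimension. Its general point lies in a Schubert cell $\Omega$ for $F^1$, and $Y_t\cap\Omega$ is an affine dense open subset of the projective variety $Y_t$. Its complement is therefore nonempty and of pure codimension one; let $Y_{t+1}$ be a component of it. From the general point $R'$ of $Y_t$ to that of $Y_{t+1}$, no number $\dim(R'\cap F^k_i)$ decreases, and at least one increases. Hence $\theta_0$ increases by at least $3/2$. After $e$ steps we reach an isotropic subspace $R'$ with $\theta_0(R')\geq\theta_0(R)+\frac32e$. Lemma \ref{iso} proves the claim.

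\textbf{3)} Write $\bar z^k_i=\frac32(m+\frac12-i)+y_i$. The sequence $y$ is nonincreasing and $y_{2m+1-i}=-y_i$. As $\bar E=\bar V\oplus\bar V^\perp$, the facts (F2) and (F3) give
\[2\,\theta_{\bar F^k,y}(\bar V)=\theta_{\bar F^k,y}(\bar V)+\theta_{\bar F^k,y}(\bar V^\perp)\leq\theta_{\bar F^k,y}(\bar E)=0.\]
So $\theta_{\bar F^k,\bar z^k}(\bar V)\leq\frac32\sigma_k$. With (\ref{add}), (\ref{count}) and step 2), we get
\[\theta_0(V)\leq-\tfrac32e+\tfrac32(e-2ad)=-3ad.\qedhere\]
\end{proof}

\subsection{Rounding}
Let $\mathcal I=\{1,2,3\}\times\{1,\dots,2n\}$. A \emph{pair} is a subset $q=\{(k,i),(k,i')\}$ of $\mathcal I$, with $i\leq n$. It is \emph{odd} if $\lambda^k_i$ is odd, and $O$ denotes the set of odd pairs. For $V\subset E$, let $\mathcal I(V)\subset\mathcal I$ be the union of the sets $\{k\}\times I_k(V)$.

For $x\in[-\frac12,\frac12]^O$, define $z^k(x)$ by adding $x_q$ to both entries of each odd pair $q$. The sequences $z^k(x)$ are strictly decreasing, and
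\begin{equation}\label{restr}
z^k(x)_i-z^k(x)_{i'}=\lambda^k_i\qquad(i\leq n).
\end{equation}
Put $\theta_x=\sum_k\theta_{F^k,z^k(x)}$ and
\[\mathcal P=\Big\{x\in[-\tfrac12,\tfrac12]^O\ \Big|\ \sum_qx_q=0,\ \ \theta_x(V)\leq0\text{ for all }V\subset E\Big\}.\]
There are finitely many positions, so $\mathcal P$ is a polytope. It contains $0$ by Proposition \ref{slack}.

Fix a vertex $x$ of $\mathcal P$. A pair $q\in O$ is \emph{fractional} if $|x_q|<\frac12$. The nonintegral entries of the $z^k(x)$ are exactly those of the fractional pairs. A subspace $V$ is \emph{tight} if $\theta_x(V)=0$; for instance $0$ and $E$ are tight.

\begin{lem}\label{mixed}
Let $V$ be tight. If $\mathcal I(V)$ contains a fractional pair, then it meets every pair.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the set of pairs contained in $\mathcal I(V)$, and $\mathcal D$ the set of pairs disjoint from it. Keep the notations $R,a,d$ of Proposition \ref{slack}. By (F1) and (F3), the pairs of $\mathcal A$ lie in $\mathcal I(V)\setminus\mathcal I(R)$, and those of $\mathcal D$ lie in $\mathcal I(V^\perp)\setminus\mathcal I(R)$. So $|\mathcal A|\leq3a$ and $|\mathcal D|\leq3d$.

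Suppose that $\mathcal A$ contains a fractional pair and that $\mathcal D\neq\emptyset$. Then $a,d\geq1$. Put $x_q=0$ for $q\notin O$. Since $\sum x_q=0$, we obtain
\[\theta_x(V)=\theta_0(V)+\sum_{q\in\mathcal A}x_q-\sum_{q\in\mathcal D}x_q<-3ad+\tfrac32(a+d)\leq0,\]
a contradiction.
\end{proof}

By (F2), the sum and the intersection of two tight subspaces are tight, and their characteristic functions on $\mathcal I$ satisfy $\chi_V+\chi_{V'}=\chi_{V\cap V'}+\chi_{V+V'}$. Choose a maximal chain of tight subspaces
\[0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_l=E,\]
and put $\Pi_c=\mathcal I(V_c)\setminus\mathcal I(V_{c-1})$. The sets $\Pi_c$ form a partition of $\mathcal I$, and the entries of the $z^k(x)$ have sum $0$ on each of them.

Let $\mathcal G$ be the graph with vertices $1,\dots,l$ and one edge for each fractional pair $q$. This edge joins the indices of the sets $\Pi_c$ which contain the two elements of $q$. Loops and multiple edges are allowed.

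\begin{lem}\label{cycles}
Apart from isolated vertices, $\mathcal G$ is a disjoint union of cycles of odd length, and $x_q=0$ for every fractional pair $q$.
\end{lem}
\begin{proof}
If $V$ is tight, then
\[\chi_V=\sum_c\big(\chi_{V\cap V_c}-\chi_{V\cap V_{c-1}}\big)=\sum_c\big(\chi_{(V\cap V_c)+V_{c-1}}-\chi_{V_{c-1}}\big).\]
By maximality of the chain, $(V\cap V_c)+V_{c-1}$ is $V_{c-1}$ or $V_c$. So $\mathcal I(V)$ is a union of sets $\Pi_c$.

Let $y\in\R^O$ be supported on the fractional pairs, with $\sum_q|q\cap\Pi_c|\,y_q=0$ for all $c$. By the above, $\theta_{x\pm\varepsilon y}(V)=0$ for all tight $V$. So $x\pm\varepsilon y\in\mathcal P$ for small $\varepsilon$, and $y=0$ because $x$ is a vertex. In other words, the columns of the unsigned incidence matrix of $\mathcal G$ are linearly independent. In particular no component has more edges than vertices, and $\mathcal G$ contains no cycle of even length.

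The degree of the vertex $c$ is the number of nonintegral entries in $\Pi_c$. It is not $1$, since the entries have sum $0$. Hence a component with at least one edge has all its degrees equal to $2$, and it is an odd cycle.

If $q,q'$ are the two edges at a vertex (equal in the case of a loop), then $x_q+x_{q'}$ is an integer of absolute value less than $1$. So $x_{q'}=-x_q$. Going round an odd cycle gives $x_q=0$.
\end{proof}

\begin{thm}\label{sp}
If $\lambda^1+\lambda^2+\lambda^3$ lies in the root lattice, then $V(\lambda^1)\otimes V(\lambda^2)\otimes V(\lambda^3)$ has a nonzero $Sp(E)$-invariant.
\end{thm}
\textbf{N.B.} This is Theorem 3.
\begin{proof}
The hypothesis means that $|O|$ is even. We have $\sum x_q=0$, where $x_q=0$ on the fractional pairs and $x_q=\pm\frac12$ on the other odd pairs. So the latter are even in number, and hence so are the fractional pairs. By Lemma \ref{cycles}, $\mathcal G$ has an even number of cycles.

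Suppose that there are two distinct cycles $C$ and $C'$. Let $c$ be the least integer such that some edge of $C\cup C'$ has both ends $\leq c$. This edge has $c$ as an end, and we may assume that it belongs to $C$. Then $c$ is not a vertex of $C'$, so no edge of $C'$ has both ends $\leq c$. As $C'$ is not bipartite, one of its edges has both ends $>c$. Thus $\mathcal I(V_c)$ contains a fractional pair and is disjoint from another pair. This contradicts Lemma \ref{mixed}.

So $\mathcal G$ has no edge, and the $z^k(x)$ are integral. By (F4), $\bigotimes_kV(z^k(x))$ has a nonzero $SL(E)$-invariant. The theorem follows from (\ref{restr}) and Corollary \ref{bkconj}.
\end{proof}

\begin{cor}
Let $\lambda,\mu,\nu$ be regular dominant weights of $Sp(2n)$ with sum in the root lattice. If some positive multiple of the triple has a nonzero invariant, then $d(\lambda,\mu,\nu)$ has one for every $d\geq2$.
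\end{cor}
\begin{proof}
For $d\geq3$ this is Theorem \ref{sp}. For $d=2$ it is the theorem of \cite{bk}, which also follows from Corollary \ref{factor} and \cite{kt}.
\end{proof}

\section{Examples}\label{s6}

\textbf{1)} Theorem \ref{main} applies to quotients which come from no automorphism. For $B_3$, the partition $\{1,3\},\{2\}$ is admissible and gives $G_2\subset Spin(7)$. In indefinite type, take any connected bipartite graph whose vertices have degree $a$ on one side and $b$ on the other, with $ab>4$. Its two sides are the fibers of an admissible quotient onto the rank two matrix with off-diagonal entries $-a$ and $-b$. The graph need not have any symmetry.

\medskip
\textbf{2)} The inclusion $\res\T(\g)\subset\T(\g^p)$ can be strict. For $Sp(8)$, the module $V(\omega_2)$ consists of the traceless self-adjoint endomorphisms of $E$, and $\operatorname{tr}(XYZ)$ is a nonzero invariant trilinear form on it. The only dominant weights of $SL(8)$ which restrict to $\omega_2$ are $\omega_2$ and $\omega_6$. As $\pm2\pm2\pm2\not\equiv0\pmod8$, the center acts nontrivially on the tensor product attached to any lift.

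\medskip
\textbf{3)} Some hypothesis on the walls is needed in Theorem \ref{sp}. For $Sp(4)$, the module $V(\omega_2)$ is the five dimensional representation of $SO(5)$. The weight $\omega_2$ is a root and $V(2\omega_2)^{\otimes3}$ has a nonzero invariant, but $V(\omega_2)^{\otimes3}$ has none.

\medskip
\textbf{4)} Theorem \ref{main} does not extend to all the finite gradations of \cite{bmr}. In the example of \cite[\S5]{bmr}, the grading subalgebra $\m$ has simple coroots $\alpha_1^\vee+\alpha_5^\vee$ and $\alpha_2^\vee+\alpha_6^\vee$, and $\alpha_3$ restricts to an imaginary root. The fundamental weight $\Lambda_3$ restricts to $0$. By Lemma \ref{mult}, $V(2\Lambda_3-\alpha_3)$ occurs in $V(\Lambda_3)\otimes V(\Lambda_3)$. Its highest weight has a nonzero restriction, so the corresponding $\m$-module does not occur in $V(0)\otimes V(0)$. We do not know whether the theorem holds for the gradations associated to $C$-admissible pairs.

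\end{document}
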